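# A short proof of the multiperiod left-monotone transport theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nutz, Stebegg and Tan characterized multiperiod left-monotone martingale transports in three ways: by optimality, by a no-crossing property, and by obstructed shadows. They also proved existence, and uniqueness when the first marginal is atomless. We give a short elementary proof of the whole theorem, for arbitrary marginals in convex order. It rests on one explicit perturbation and on the minimum principle for concave functions of one variable. It uses no duality, no monotonicity principle, no Skorokhod embedding, and no prior result on shadows or on the left-curtain coupling.

## 1. The theorem

All measures on $\mathbb R$ are finite and have a finite first moment. We write $\le$ for the setwise order and $\le_c$ for the convex order. Fix probability measures $\mu_0\le_c\dots\le_c\mu_n$. Let $\mathcal M$ be the set of laws on $\mathbb R^{n+1}$ under which the coordinate process $(X_0,\dots,X_n)$ is a martingale with $X_t\sim\mu_t$. Given $P\in\mathcal M$ and $a\in\mathbb R$, put

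$$
\theta_t^a=P(X_0\le a,\ X_t\in\cdot\,),\qquad
\rho_t^a=P(X_0>a,\ X_t\in\cdot\,)=\mu_t-\theta_t^a .
$$

**Rewards.** For $1\le t\le n$, a *$t$-reward* is a Borel function $f:\mathbb R^2\to\mathbb R$ such that:

- $f(x',\cdot)-f(x,\cdot)$ is strictly convex whenever $x<x'$;
- $|f(x,y)|\le\alpha(x)+\beta(y)$ for some real-valued $\alpha\in L^1(\mu_0)$ and $\beta\in L^1(\mu_t)$.

The first condition is the second-order Spence–Mirrlees condition. For smooth $f$ it follows from $f_{xyy}>0$. The function $f_*(x,y)=\tanh(x)\sqrt{1+y^2}$ is a $t$-reward for every $t$.

**Left-monotone sets.** For $\Gamma\subset\mathbb R^{n+1}$ and $1\le t\le n$, let $\Gamma^t$ be the projection of $\Gamma$ onto the coordinates $0,\dots,t$. We write its points as $(z,y)$ with $z=(z_0,\dots,z_{t-1})$. The set $\Gamma$ is *left-monotone* if no $\Gamma^t$ contains points $(z,y^-)$, $(z,y^+)$, $(z',y')$ with

$$
z_0<z_0'\quad\text{and}\quad y^-<y'<y^+ .
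$$

It is *nondegenerate* if, whenever $(z,y)\in\Gamma^t$ and $y\ne z_{t-1}$, there is $(z,y')\in\Gamma^t$ with $y'$ strictly on the other side of $z_{t-1}$.

**Obstructed shadows.** An *$a$-chain* is a sequence of measures

$$
\mu_0|_{(-\infty,a]}=\eta_0\le_c\eta_1\le_c\dots\le_c\eta_t
\quad\text{with }\eta_s\le\mu_s\text{ for all }s.
$$

The *obstructed shadow* $S_t^a$ is the $\le_c$-least of the terminal measures $\eta_t$ of such chains. Its existence is part of what we prove. By Jensen's inequality, $(\theta_s^a)_{s\le t}$ is an $a$-chain for every $P\in\mathcal M$.

**Theorem.** *The obstructed shadows exist. There is a Borel, left-monotone, nondegenerate set $\Gamma\subset\mathbb R^{n+1}$ such that the following are equivalent for $P\in\mathcal M$.*

- **(i)** *For each $t\ge1$ and every $t$-reward $f$, $P$ maximizes $E f(X_0,X_t)$ over $\mathcal M$.*
- **(i′)** *For each $t\ge1$ there is a $t$-reward $f$ such that $P$ maximizes $E f(X_0,X_t)$ over $\mathcal M$.*
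- **(ii)** *$P(\Gamma)=1$.*
- **(ii′)** *$P$ is concentrated on some left-monotone set.*
- **(iii)** *$\theta_t^a=S_t^a$ for all $t$ and $a$.*

*Such a $P$ exists. If $\mu_0$ is atomless, then $P$ is unique, and each of its transition kernels charges at most two points.*

This contains the main theorem of Nutz, Stebegg and Tan [NST, Theorem 1.1], including its full form [NST, Theorems 7.16 and 8.3, Proposition 8.5].

The class of rewards needs a comment. The introduction of [NST] states (i) for Lipschitz $f\in C^{1,2}$ with $f_{xyy}>0$. This cannot mean globally Lipschitz on $\mathbb R^2$, since $f(x',\cdot)-f(x,\cdot)$ would then be bounded and strictly convex. The proofs in [NST] use two precise classes. Theorem 7.10 there derives (ii) from optimality for the $t$-rewards above. Theorem 7.12 proves the converse for smooth functions under a different integrability condition. We treat the first class in the Theorem and the second in Section 5, in both directions.

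## 2. Previous proofs and what is new

**One period.** The case $n=1$ is the left-curtain theorem of Beiglböck and Juillet [BJ1]. The class of rewards was enlarged in [HT], [BHT] and [NS], the last of which allows Borel rewards. A barrier interpretation and a short uniqueness proof appear in [BHT]. Beiglböck, Hobson and Norgilas [BHN] simplified the proofs that shadows exist and are associative. Hobson and Norgilas [HN] used this to construct the coupling explicitly.

**Several periods.** The proof in [NST] obtains the geometry of optimizers from a strong duality theorem, which requires a description of the polar sets of $\mathcal M$. It obtains existence from the shadow couplings of [BJ2]. It passes from geometry to shadows using the associativity theorem of [BJ1].

Beiglböck, Cox and Huesmann [BCH] derive a version of the theorem from their monotonicity principle for multi-marginal Skorokhod embeddings. Brückerhoff and Huesmann [BH] relate barrier embeddings to shadows by potential theory, also for several marginals. The shortest previous derivation that I know of is due to Brückerhoff, Huesmann and Juillet [BHJ]. They obtain [NST, Theorem 7.16] as a corollary of their theory of shadow martingales, which builds on the calculus of shadows.

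**What is new.** The contribution of this paper is a proof that needs none of these theories. All implications pass through one almost-everywhere condition, (G) below.

1. One explicit perturbation performs all profitable exchanges at once and shows that optimizers satisfy (G). This replaces polar sets, duality and the monotonicity principle.
2. A concavity argument shows that (G) implies (iii). Shadows are therefore read off from an optimizer, which exists by compactness. This replaces the construction of shadows, their associativity, and the construction of a coupling from them.
3. One explicit set gives both (ii) and uniqueness.

The proof also sharpens [NST] in two ways. The common set $\Gamma$ is Borel rather than universally measurable, and (iii) implies optimality for rewards that are merely Borel. The duality theorem of [NST] is a separate result, which we neither use nor reprove.

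**Borrowed ideas.** The three-point exchange that we average in Lemma 1 comes from [BJ1] and [NST, Lemma 7.6]. Potentials are applied to shadows in [BJ1], [BHN] and [BH]. Secondary optimization is a standard device, used for example in [BCH]. The function $f_*$ and the building blocks $1_{\{x\le a\}}\varphi(y)$ appear in [NST]. Moving to the nearest points in the support of the unused target mass is the description of shadow couplings in [BJ2], which builds on Kellerer's dilations.

## 3. Standard facts and the gap condition

Besides basic measure theory, including disintegration and Lusin's theorem, we use two standard facts.

**(A)** *$\mathcal M$ is nonempty and weakly compact. The map $P\mapsto E^Pg$ is continuous on $\mathcal M$ for every continuous $g$ of at most linear growth.*

Nonemptiness is Strassen's theorem [St]. For the rest, the set of all couplings of $\mu_0,\dots,\mu_n$ is weakly compact, and such $g$ are uniformly integrable over it. This gives the continuity. Taking $g=h(X_0,\dots,X_{t-1})(X_t-X_{t-1})$ with $h$ bounded and continuous shows that $\mathcal M$ is closed.

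**(B)** *The potential $u_\eta(k)=\int|y-k|\,\eta(dy)$ is continuous, and $u_\eta''=2\eta$ in the sense of distributions. If $\eta$ and $\theta$ have equal mass and equal first moment, then $u_\eta-u_\theta$ tends to $0$ at $\pm\infty$, and $\theta\le_c\eta$ if and only if $u_\theta\le u_\eta$.*

See [SS, Section 3.A] for the last assertion.

Now fix $P\in\mathcal M$ and $1\le t\le n$. Write the law of $((X_0,\dots,X_{t-1}),X_t)$ as

$$
\pi(dz,dy)=p(dz)\,\kappa_z(dy),
$$

where each $\kappa_z$ is a probability measure with mean $z_{t-1}$. Let

$$
I_z=\{k\in\mathbb R:\ \kappa_z((-\infty,k))>0\ \text{ and }\ \kappa_z((k,\infty))>0\}.
$$

This is the interior of the convex hull of $\operatorname{supp}\kappa_z$. The *gap condition* at time $t$ is

$$
\rho_t^{z_0}(I_z)=0\quad\text{for }p\text{-almost every }z. \tag{G$_t$}
$$

In words, mass that started to the right of $z_0$ does not land inside the interval over which the path $z$ spreads. We say that $P$ satisfies (G) if it satisfies (G$_t$) for all $1\le t\le n$.

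## 4. The proof

### 4.1 Optimality and no-crossing each imply the gap condition

**Lemma 1.** *Let $P\in\mathcal M$ and $1\le t\le n$. Each of the following implies* (G$_t$).

*(a) $P$ is concentrated on a left-monotone set.*

*(b) For some $t$-reward $f$, $P$ maximizes $Ef(X_0,X_t)$ among the elements of $\mathcal M$ under which $(X_0,\dots,X_{t-1})$ has law $p$.*

*Proof.* On an auxiliary probability space, let $(Z,Y^-,Y^+,Z',Y')$ have the law

$$
p(dz)\,\kappa_z(dy^-)\,\kappa_z(dy^+)\,\pi(dz',dy').
$$

Each of the pairs $(Z,Y^-)$, $(Z,Y^+)$, $(Z',Y')$ has law $\pi$. Consider the crossing event

$$
B=\{Z_0<Z_0',\ \ Y^-<Y'<Y^+\}.
$$

By Fubini's theorem,

$$
\mathbb P(B)=\int p(dz)\int\rho_t^{z_0}(dk)\ \kappa_z((-\infty,k))\,\kappa_z((k,\infty)).
$$

So (G$_t$) is equivalent to $\mathbb P(B)=0$.

(a) The left-monotone set contains a $\sigma$-compact set $K$ with $P(K)=1$. Then $K^t$ is Borel and $\pi(K^t)=1$. All three pairs lie in $K^t$ almost surely, so $\mathbb P(B)=0$.

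(b) On $B$, let $\gamma$ be the probability measure on $\{Y^-,Y^+\}$ with mean $Y'$. We let $Z$ and $Z'$ exchange the destinations $\gamma$ and $\delta_{Y'}$. The mass removed and the mass added are

$$
\sigma^-=\tfrac13\,\mathbb E\big[1_B\,(\delta_Z\otimes\gamma+\delta_{Z'}\otimes\delta_{Y'})\big],\qquad
\sigma^+=\tfrac13\,\mathbb E\big[1_B\,(\delta_{Z'}\otimes\gamma+\delta_Z\otimes\delta_{Y'})\big].
$$

Since $\gamma\le\delta_{Y^-}+\delta_{Y^+}$ and the three pairs have law $\pi$, we have $\sigma^-\le\pi$. Hence $\tilde\pi=\pi-\sigma^-+\sigma^+$ is a positive measure, and

$$
\tilde\pi-\pi=\tfrac13\,\mathbb E\big[1_B\,(\delta_{Z'}-\delta_Z)\otimes(\gamma-\delta_{Y'})\big]. \tag{1}
$$

Both factors in (1) have mass zero, and the second also has first moment zero. Thus (1) integrates $h(z)$, $g(y)$ and $h(z)y$ to zero for all bounded Borel $h$ and $g$. So $\tilde\pi$ has marginals $p$ and $\mu_t$, and its last step is a martingale step.

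Extend $\tilde\pi$ to a law $\tilde P$ on $\mathbb R^{n+1}$ by using, for each $s>t$, the $P$-conditional law of $X_s$ given $X_{s-1}$ as transition kernel. Then $\tilde P\in\mathcal M$, and it is a competitor in (b).

Because $\sigma^-\le\pi$ and $\sigma^+\le\tilde\pi$, the function $f(z_0,y)$ is integrable for $\sigma^\pm$. Optimality and (1) give

$$
0\ \ge\ E^{\tilde P}f(X_0,X_t)-E^Pf(X_0,X_t)
=\tfrac13\,\mathbb E\Big[1_B\Big(\int\varphi\,d\gamma-\varphi(Y')\Big)\Big],
$$

where $\varphi=f(Z_0',\cdot)-f(Z_0,\cdot)$. On $B$ the function $\varphi$ is strictly convex, so $\int\varphi\,d\gamma>\varphi(Y')$. Therefore $\mathbb P(B)=0$. ∎

### 4.2 The gap condition implies the shadow property

**Lemma 2.** *If $P\in\mathcal M$ satisfies* (G), *then every $S_t^a$ exists and equals $\theta_t^a$.*

*Proof.* Fix $a$ and $t\ge1$. We claim that

$$
\theta_{t-1}^a\le_c\eta\le\mu_t\quad\Longrightarrow\quad\theta_t^a\le_c\eta. \tag{2}
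$$

Let $D=u_\eta-u_{\theta_t^a}$ and $F=\operatorname{supp}\rho_t^a$. The measures $\eta$ and $\theta_t^a$ have equal mass and equal first moment. By (B), $D$ tends to $0$ at $\pm\infty$, and it suffices to prove $D\ge0$.

First let $k\in F$. If $z_0\le a$, then $\rho_t^a\le\rho_t^{z_0}$. By (G$_t$), for almost every such $z$ the open set $I_z$ is $\rho_t^a$-null, so $k\notin I_z$. Thus $\kappa_z$ is carried by $(-\infty,k]$ or by $[k,\infty)$, and

$$
\int|y-k|\,\kappa_z(dy)=|z_{t-1}-k|.
$$

Integrating over $\{z_0\le a\}$ gives $u_{\theta_t^a}(k)=u_{\theta_{t-1}^a}(k)\le u_\eta(k)$. So $D\ge0$ on $F$.

Next let $J$ be a component of $\mathbb R\setminus F$. On $J$ we have $\theta_t^a=\mu_t\ge\eta$, so $D$ is concave on $J$. Each end of $J$ is infinite or belongs to $F$, so $D$ has a nonnegative limit at both ends. Hence $D\ge0$ on $J$, which proves (2).

Now let $(\eta_s)$ be any $a$-chain. We have $\theta_0^a=\eta_0$. If $\theta_{s-1}^a\le_c\eta_{s-1}$, then $\theta_{s-1}^a\le_c\eta_s\le\mu_s$, and (2) gives $\theta_s^a\le_c\eta_s$. Since $(\theta_s^a)$ is itself an $a$-chain, the lemma follows by induction. ∎

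Statement (2) says that $S_t^a$ is the ordinary shadow of $S_{t-1}^a$ in $\mu_t$. So our $S_t^a$ also agrees with the recursive definition [NST, Definition 6.6].

### 4.3 The shadow property implies optimality

**Lemma 3.** *Condition* (iii) *implies* (i).

*Proof.* Let $P$ satisfy (iii), let $Q\in\mathcal M$, and let $f$ be a $t$-reward. Since $Q$ yields an $a$-chain,

$$
\theta_t^a\le_c Q(X_0\le a,\ X_t\in\cdot\,)\quad\text{for all }a. \tag{3}
$$

Cut $\mathbb R$ into cells $(-\infty,a_1],(a_1,a_2],\dots,(a_r,\infty)$. Choose a point $c_i$ in the $i$-th cell, and let $g=c_i$ on that cell. Then

$$
f(g(x),y)=f(c_{r+1},y)-\sum_{i=1}^r1_{\{x\le a_i\}}\big[f(c_{i+1},y)-f(c_i,y)\big].
$$

Each $f(c_i,\cdot)$ is $\mu_t$-integrable and each bracket is convex in $y$. So (3) gives

$$
E^Pf(g(X_0),X_t)\ \ge\ E^Qf(g(X_0),X_t). \tag{4}
$$

It remains to pass to the limit. Cut at the multiples of $1/m$ in $[-m,m]$. Draw each $c_i$ at random, independently of $X$, from $\mu_0$ conditioned on the $i$-th cell. In a $\mu_0$-null cell take any point. Then $\xi_m=g(X_0)$ has law $\mu_0$, and $\xi_m\to X_0$ pointwise.

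Under either $P$ or $Q$, the variables $f(\xi_m,X_t)$ are uniformly integrable, because they are dominated by $\alpha(\xi_m)+\beta(X_t)$. They also converge in probability to $f(X_0,X_t)$. This is clear if $f$ is continuous in $x$.

In general, apply Lusin's theorem to the Borel map $x\mapsto f(x,\cdot)-f(0,\cdot)$, which takes values in the Polish space $C(\mathbb R)$. For each $\varepsilon>0$ it gives a compact $K$ with $\mu_0(K^c)<\varepsilon$ such that every $f(\cdot,y)|_K$ is continuous. Both $\xi_m$ and $X_0$ lie in $K$ with probability at least $1-2\varepsilon$, and convergence in probability follows.

Averaging (4) over the $c_i$ and letting $m\to\infty$ gives $E^Pf(X_0,X_t)\ge E^Qf(X_0,X_t)$. ∎

### 4.4 The set $\Gamma$

Given $P\in\mathcal M$, define two closed sets and an open set:

$$
F_t^a=\operatorname{supp}\rho_t^a,\qquad
L_t^a=\operatorname{supp}P(X_0\ge a,\ X_t\in\cdot\,),\qquad
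O_t^a=\operatorname{int}(\operatorname{conv}L_t^a)\setminus F_t^a .
$$

For $a<a'$ we have $L_t^{a'}\subset F_t^a\subset L_t^a$. Write $[v,w\rangle$ for the closed segment between $v$ and $w$ with $w$ removed. It is empty if $v=w$. Let $\Gamma$ be the set of $x\in\mathbb R^{n+1}$ such that

$$
x_t\in L_t^{x_0}\quad(0\le t\le n),\qquad
[x_{t-1},x_t\rangle\subset O_t^{x_0}\quad(1\le t\le n). \tag{5}
$$

So each step travels inside $O_t^{x_0}$ and lands in $L_t^{x_0}$.

**Lemma 4.** *The set $\Gamma$ is left-monotone, Borel and nondegenerate. If $P$ satisfies* (G), *then $P(\Gamma)=1$.*

*Proof. Left-monotonicity.* Let $(z,y^-),(z,y^+),(z',y')\in\Gamma^t$ with $z_0<z_0'$ and $y^-<y^+$. Then

$$
(y^-,y^+)\subset[z_{t-1},y^-\rangle\cup[z_{t-1},y^+\rangle\subset O_t^{z_0},
\qquad\text{while}\qquad
y'\in L_t^{z_0'}\subset F_t^{z_0}.
$$

Hence $y'\notin(y^-,y^+)$.

*Measurability.* Let $U$ range over the open intervals with rational endpoints. The set $H_U=\{a:P(X_0\ge a,\ X_t\in U)=0\}$ is a countable union of half-lines $[a,\infty)$ with $a\in H_U$. Therefore

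$$
\{X_t\notin L_t^{X_0}\}=\bigcup_U\{X_0\in H_U,\ X_t\in U\}
\quad\text{is Borel and }P\text{-null}. \tag{6}
$$

Each set $\{a:U\subset O_t^a\}$ is an interval, because $L_t^a$ and $F_t^a$ decrease in $a$. For $v\ne w$, the inclusion $[v,w\rangle\subset O_t^a$ holds exactly when $O_t^a$ contains some $U\ni v$ and every $U$ lying between $v$ and $w$. So the second condition in (5) is Borel too.

*Full measure.* By (6), the first condition in (5) holds almost surely. Thus $\kappa_z$ is carried by $L_t^{z_0}$ for almost every $z$. By (G$_t$), the open set $I_z$ misses $F_t^{z_0}$ for almost every $z$. Together these give $I_z\subset O_t^{z_0}$.

Either $\kappa_z=\delta_{z_{t-1}}$, or $z_{t-1}\in I_z$ and $\kappa_z$ is carried by the closure of $I_z$. In both cases $[z_{t-1},y\rangle\subset I_z$ for $\kappa_z$-almost every $y$. Hence $P(\Gamma)=1$.

*Nondegeneracy.* The set $\operatorname{conv}L_t^a$ is closed, so the martingale property on $\{X_0\ge a\}$ gives $L_{t-1}^a\subset\operatorname{conv}L_t^a$. Also $(\operatorname{conv}L_t^a)\setminus L_t^a\subset O_t^a$. A path $z$ satisfying (5) up to time $t-1$ can therefore be continued by the point $\min(L_t^{z_0}\cap[z_{t-1},\infty))$. It follows that $\Gamma^t$ consists of all paths satisfying (5) up to time $t$.

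Let $(z,y)\in\Gamma^t$ with $y>z_{t-1}$; the other case is symmetric. Then $z_{t-1}\in O_t^{z_0}$. So $z_{t-1}\notin F_t^{z_0}$, and some $w\in L_t^{z_0}$ satisfies $w<z_{t-1}$. Put

$$
y'=\max\big((F_t^{z_0}\cup\{w\})\cap(-\infty,z_{t-1}]\big).
$$

Then $y'<z_{t-1}$, $y'\in L_t^{z_0}$ and $(y',z_{t-1}]\subset O_t^{z_0}$. Thus $(z,y')\in\Gamma^t$. ∎

### 4.5 Proof of the Theorem

*Existence.* Put $\mathcal M_0=\mathcal M$. For $1\le t\le n$, let $\mathcal M_t$ be the set of maximizers of $Ef_*(X_0,X_t)$ over $\mathcal M_{t-1}$. By (A), these sets are nonempty and compact. Pick $P_*\in\mathcal M_n$.

Whether an element of $\mathcal M$ belongs to $\mathcal M_{t-1}$ depends only on the law of $(X_0,\dots,X_{t-1})$. So Lemma 1(b) applies to $P_*$ for every $t$, and $P_*$ satisfies (G). By Lemma 2, the obstructed shadows exist and $P_*$ satisfies (iii).

*Equivalence.* Let $\Gamma$ be the set (5) for $P_*$. It depends only on the laws of the pairs $(X_0,X_t)$, and (iii) determines these laws. By Lemma 2, every $P$ satisfying (G) therefore yields the same set $\Gamma$. The lemmas now give two cycles:

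$$
\text{(G)}\overset{\text{Lemma 2}}{\Longrightarrow}\text{(iii)}
\overset{\text{Lemma 3}}{\Longrightarrow}\text{(i)}
\Longrightarrow\text{(i}'\text{)}
\overset{\text{Lemma 1(b)}}{\Longrightarrow}\text{(G)},
$$

$$
\text{(G)}\overset{\text{Lemma 4}}{\Longrightarrow}\text{(ii)}
\Longrightarrow\text{(ii}'\text{)}
\overset{\text{Lemma 1(a)}}{\Longrightarrow}\text{(G)}.
$$

*Uniqueness.* If $\mu_0$ is atomless, then $L_t^a=F_t^a$ for all $a$. For $x\in\Gamma$, the point $x_t$ lies in $F_t^{x_0}$, while $[x_{t-1},x_t\rangle$ misses this set. So $x_t$ is one of the two points

$$
\max\big(F_t^{x_0}\cap(-\infty,x_{t-1}]\big),\qquad
\min\big(F_t^{x_0}\cap[x_{t-1},\infty)\big).
$$

A probability measure on at most two given points is determined by its mean. Hence all $P\in\mathcal M$ with $P(\Gamma)=1$ have the same transition kernels, and each kernel charges at most two points. They also have the same initial law, so they coincide. ∎

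## 5. The other integrability condition

For completeness we treat the rewards of [NST, Theorem 7.12]. Let $f\in C^{1,2}(\mathbb R^2)$ satisfy $f_{xyy}\ge0$, and put $h(x)=f_y(x,0)-f_y(0,0)$. Assume that

$$
f(X_0,X_t),\quad f(0,X_t),\quad f(X_0,0),\quad h(X_0)X_0,\quad h(X_0)X_t
$$

are integrable under every element of $\mathcal M$.

If $f_{xyy}>0$, the proof of Lemma 1(b) applies unchanged. The only integrability it used was that of $f(X_0,X_t)$ under $P$ and $\tilde P$.

Conversely, let $P$ satisfy (iii) and let $Q\in\mathcal M$. Subtract from $f$ the function $f(x,0)+f(0,y)-f(0,0)+h(x)y$, whose expectation is constant on $\mathcal M$. Then $f(0,y)=f(x,0)=f_y(x,0)=0$. So for $x<x'$ the convex function $f(x',\cdot)-f(x,\cdot)$ is nonnegative.

With $\varphi_i=f(\frac{i+1}m,\cdot)-f(\frac im,\cdot)$, define

$$
f_m(x,y)=\sum_{i\ge1}1_{\{x>i/m\}}\,\varphi_{i-1}(y)-\sum_{i\le-1}1_{\{x\le i/m\}}\,\varphi_i(y).
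$$

The sums telescope to $f_m(x,y)=f(x_m,y)$, where $x_m$ lies between $0$ and $x$ and $|x-x_m|\le1/m$. Thus $|f_m|\le|f|$ and $f_m\to f$. At each point all nonzero terms have the same sign, so we may integrate term by term.

Subtracting the potentials in (3) from $u_{\mu_t}$ gives $Q(X_0>a,\ X_t\in\cdot\,)\le_c\rho_t^a$. Together with (3), this shows that each signed term of $f_m$ has at least as large an expectation under $P$ as under $Q$. Dominated convergence gives $E^Pf(X_0,X_t)\ge E^Qf(X_0,X_t)$.
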